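\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\ex}{\textup{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\title{The Zarankiewicz problem in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,\{C_3,K_{2,t+1}\})$ be the largest number of edges in an $n$-vertex triangle-free graph in which any two vertices have at most $t$ common neighbors. Bipartite graphs give about $\frac{1}{2\sqrt2}\sqrt t\,n^{3/2}$ edges, and the K\H{o}v\'{a}ri-S\'{o}s-Tur\'{a}n Theorem allows about $\frac12\sqrt t\,n^{3/2}$. For even $t$, Allen, Keevash, Sudakov, and Verstra\"{e}te improved the lower bound by a factor that tends to 1 as $t$ grows. We close the gap for large $t$ by proving that
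\[
\ex(n,\{C_3,K_{2,t+1}\})=\left(\frac12+o(1)\right)\sqrt t\,n^{3/2}
\]
whenever $t\to\infty$ and $t\le\sqrt n/16$. For fixed $t$, we determine the coefficient of $n^{3/2}$ to within an additive $3/4$. The graphs are unions of distance graphs on a finite sphere, with the distances indexed by a multiplicative subgroup. We also show that triangle-free $K_{3,3}$-free graphs can be denser than bipartite $K_{3,3}$-free graphs by a constant factor.
\end{abstract}

\section{Introduction}

Given a family of graphs $\mathcal F$, a graph is \emph{$\mathcal F$-free} if none of its subgraphs is a copy of a member of $\mathcal F$. The \emph{Tur\'{a}n number} $\ex(n,\mathcal F)$ is the largest size of an $\mathcal F$-free graph of order $n$. Following Tait and Timmons \cite{tt}, we write $\ex_{\chi\le r}(n,\mathcal F)$ when the maximum is taken over $r$-partite graphs only. The counting argument of K\H{o}v\'{a}ri, S\'{o}s, and Tur\'{a}n \cite{kst} and a construction of F\"{u}redi \cite{f1} show that for fixed $t\ge1$,
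\begin{equation}\label{classical}
\ex(n,K_{2,t+1})\sim\frac{\sqrt t}{2}\,n^{3/2}
\qquad\mbox{and}\qquad
\ex_{\chi\le2}(n,K_{2,t+1})\sim\frac{\sqrt t}{2\sqrt2}\,n^{3/2}.
\end{equation}
Likewise, results of Brown \cite{brown} and F\"{u}redi \cite{f2} give $\ex(n,K_{3,3})\sim\frac12n^{5/3}$ and $\ex_{\chi\le2}(n,K_{3,3})\sim(n/2)^{5/3}$. In both cases, excluding all odd cycles costs a constant factor.

Erd\H{o}s and Simonovits \cite{es} discovered that one odd cycle can cost just as much. They proved $\ex(n,\{C_4,C_5\})\sim\ex_{\chi\le2}(n,C_4)$. Allen, Keevash, Sudakov, and Verstra\"{e}te \cite{aksv} extended this to
\begin{equation}\label{long cycles}
\ex(n,\{C_\ell,F\})\sim\ex_{\chi\le2}(n,F)
\end{equation}
for every odd $\ell\ge5$, where $F$ is $K_{2,t+1}$ or $K_{3,3}$. This leaves the triangle. Erd\H{o}s \cite{erdos} conjectured that (\ref{long cycles}) holds for $\ell=3$ and $F=C_4$, and the opposite is conjectured in \cite{aksv}. We refer to Parsons \cite{parsons} and to Ma and Yang \cite{my} for that case, which we do not treat here.

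Our subject is the triangle for larger $t$. By (\ref{classical}), the ratio
\[
R(n,t)=\frac{\ex(n,\{C_3,K_{2,t+1}\})}{\ex_{\chi\le2}(n,K_{2,t+1})}
\]
lies between $1$ and $\sqrt2+o(1)$. Allen et al.\ \cite{aksv} joined $j+2$ copies of $\F_q^2$ by parabolas and obtained
\begin{equation}\label{aksv bound}
\liminf_{n\to\infty}R(n,2j)\ge\frac{j+1}{\sqrt{j(j+2)}}.
\end{equation}
For $j=1$, the upper bound in \cite{tt} shows that no 3-partite graph does asymptotically better. Without the restriction on the chromatic number, one can do better for some $n$. The distance-regular graphs of de Caen, Mathon, and Moorhouse \cite{cmm} (see also \cite{ett}) are $\{C_3,K_{2,3}\}$-free, and they show that $R(n,2)\to\sqrt2$ along $n=2^{4i-1}$. For large $t$, we know of no bound that improves on (\ref{aksv bound}). Its right hand side tends to 1, so the whole interval $[1,\sqrt2]$ was left open for the limiting value of the ratio. Our first result shows that this value is $\sqrt2$.

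\begin{theorem}\label{fixed t}
For each integer $k\ge1$,
\[
\ex(n,\{C_3,K_{2,k^2+k+1}\})\ge\frac k2\,n^{3/2}-o(n^{3/2}).
\]
Consequently, for each integer $t\ge2$,
\[
\left(\frac{\sqrt t}{2}-\frac34-o(1)\right)n^{3/2}\le\ex(n,\{C_3,K_{2,t+1}\})\le\left(\frac{\sqrt t}{2}+o(1)\right)n^{3/2}.
\]
\end{theorem}

This already improves (\ref{aksv bound}) for $K_{2,7}$, where the coefficient of $n^{3/2}$ rises from $2/\sqrt5$ to 1.

The same graphs can be used when $t$ grows with $n$. This leads to our main theorem, which says that for large $t$, excluding triangles has no effect on the leading term.

\begin{theorem}\label{main theorem}
For every $\epsilon>0$ there is a $t_0$ such that for all integers $t$ and $n$ with $t_0\le t\le\sqrt n/16$,
\[
(1-\epsilon)\frac{\sqrt t}{2}\,n^{3/2}\le\ex(n,\{C_3,K_{2,t+1}\})\le\frac{\sqrt t}{2}\,n^{3/2}+\frac n2.
\]
\end{theorem}

These theorems settle the asymptotic problem as $t\to\infty$. They do not give the exact coefficient for any single value of $t$.

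\begin{problem}\label{fixed problem}
Is there a fixed $t\ge3$ for which $\ex(n,\{C_3,K_{2,t+1}\})\sim\ex(n,K_{2,t+1})$?
\end{problem}

The other graph covered by (\ref{long cycles}) is $K_{3,3}$. Moving up one dimension, we show that (\ref{long cycles}) fails for $\ell=3$ here as well.

\begin{theorem}\label{k33}
As $n\to\infty$,
\[
\ex(n,\{C_3,K_{3,3}\})\ge\left(\frac{1}{2\cdot3^{1/3}}-o(1)\right)n^{5/3}
=\left(\left(\frac43\right)^{1/3}-o(1)\right)\ex_{\chi\le2}(n,K_{3,3}).
\]
\end{theorem}

Our construction resembles that of Tait and Timmons \cite{tt}, which goes back to F\"{u}redi \cite{f1}. They thicken a Sidon set by a subgroup $H$, and then count common neighbors one element of $H$ at a time. For two vertices in different parts of their graph, an element of $H$ may supply two common neighbors, although it supplies about one on average. A similar factor of two is the reason that (\ref{aksv bound}) tends to 1. We use circles on a finite sphere, and let a subgroup $H$ index the radii. Two circles can still meet twice, but the group law prevents this from happening for much more than half of the pairs of radii.

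Graphs defined by a single distance on a finite sphere are well known \cite{bst}, and triangle-free examples appear in the work of Parsons \cite{parsons} and Vinh \cite{vinh}. Cancellation of quadratic characters in a union of conics was used by Cilleruelo, Ruzsa, and Vinuesa \cite{crv} to construct generalized Sidon sets. The graph behind Theorem \ref{k33} is a spherical version of Brown's graph \cite{brown}.

Section \ref{section fixed} contains the construction and the proof of Theorem \ref{fixed t}. Theorems \ref{main theorem} and \ref{k33} are proved in Sections \ref{section main} and \ref{section k33}, and Section \ref{conclusion} collects some remarks.

\section{Proof of Theorem \ref{fixed t}}\label{section fixed}

For an odd prime power $q$, let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$. The determinant of a symmetric bilinear form is defined up to a nonzero square, and it is multiplicative over orthogonal direct sums. We use the following standard counts.

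\begin{lemma}[{\cite[Theorems 6.26 and 6.27]{ln}}]\label{counts}
Let $V$ be a vector space over $\F_q$ with a nondegenerate symmetric bilinear form of determinant $D$, and let $a\in\F_q^*$.

(i) If $\dim V=2$, then $\ip xx=a$ has $q-\eta(-D)$ solutions. If also $\eta(-D)=-1$, then $\ip xx=0$ only for $x=0$.

(ii) If $\dim V=3$, then $\ip xx=a$ has $q^2+\eta(-aD)q$ solutions.
\end{lemma}

Let $k\ge1$ be an integer and put $m=2k+1$. Let $p$ be a prime with $p\equiv1\pmod m$, and let $H$ be the subgroup of $\F_p^*$ of order $m$. Since $m$ is odd, $-1\notin H$. For the rest of this section $q=p^2$, so that
\begin{equation}\label{subfield}
\eta(a)=1\quad\mbox{for every }a\in\F_p^*.
\end{equation}
For $h\in\F_p^*$, define
\[
c(h)=\frac{h+h^{-1}}{2}.
\]
We have $c(g)=c(h)$ if and only if $g\in\{h,h^{-1}\}$. As $-c(g)=c(-g)$ and $-1\notin H$, it follows that
\begin{equation}\label{disjoint}
-c(g)\ne c(h)\quad\mbox{for all }g,h\in H.
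\end{equation}
Let
\[
A=\{-c(h):h\in H,\ h\ne1\}.
\]
Each element of $A$ comes from exactly two values of $h$, so $|A|=k$. Neither $1$ nor $-1$ belongs to $A$.

Fix a nonsquare $D\in\F_q$, and equip $\F_q^3$ with the form $\ip xy=x_1y_1+x_2y_2+Dx_3y_3$. By (\ref{subfield}), $\eta(-D)=-1$. Let $G_{p,k}$ be the graph with vertex set
\[
\Omega=\{x\in\F_q^3:\ip xx=1\}
\]
in which $x$ and $y$ are adjacent when $\ip xy\in A$. There are no loops because $1\notin A$.

\begin{lemma}\label{size}
The graph $G_{p,k}$ has $p^4-p^2$ vertices and is regular of degree $k(p^2+1)$. If $x,y\in\Omega$ and $\ip xy=\pm1$, then $y=\pm x$.
\end{lemma}
\begin{proof}
Lemma \ref{counts}(ii) gives $|\Omega|=q^2-q$. Let $x\in\Omega$ and $a\in\F_q$. The vertices $y$ with $\ip xy=a$ are the vectors $ax+w$, where $w\in x^\perp$ and $\ip ww=1-a^2$. The plane $x^\perp$ has determinant $D$. By Lemma \ref{counts}(i), there are $q+1$ choices for $w$ if $a\ne\pm1$, and the only choice is $w=0$ if $a=\pm1$.
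\end{proof}

\bigskip

Next we count the points in which two circles meet.

\begin{lemma}\label{circles}
Let $x,y\in\Omega$ with $y\ne\pm x$, and put $u=\ip xy$. For $g,h\in H$, the number of $z\in\Omega$ with $\ip zx=-c(g)$ and $\ip zy=-c(h)$ is
\[
1-\eta\big(u-c(gh)\big)\,\eta\big(u-c(gh^{-1})\big).
\]
\end{lemma}
\begin{proof}
Write $a=-c(g)$ and $b=-c(h)$. By Lemma \ref{size}, the Gram determinant $1-u^2$ of $x$ and $y$ is not zero. Hence $x$ and $y$ span a nondegenerate plane $U$. If $w$ spans $U^\perp$, then $(1-u^2)\ip ww$ is $D$ times a nonzero square, so it is a nonsquare.

There is exactly one $z_0\in U$ with $\ip{z_0}x=a$ and $\ip{z_0}y=b$. It satisfies
\[
z_0=\frac{(a-ub)x+(b-ua)y}{1-u^2}
\qquad\mbox{and}\qquad
\ip{z_0}{z_0}=\frac{a^2+b^2-2uab}{1-u^2}.
\]
The solutions in $\F_q^3$ of the two linear equations are the vectors $z_0+\lambda w$ with $\lambda\in\F_q$. Such a vector lies in $\Omega$ exactly when
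\[
\lambda^2(1-u^2)\ip ww=\Delta,\qquad\mbox{where }\Delta=1-u^2-a^2-b^2+2uab.
\]
This equation has $1-\eta(\Delta)$ solutions $\lambda$.

Expanding the definition of $c$ gives
\[
c(gh)+c(gh^{-1})=2ab
\qquad\mbox{and}\qquad
c(gh)\,c(gh^{-1})=a^2+b^2-1.
\]
Therefore $\Delta=-(u-c(gh))(u-c(gh^{-1}))$. The lemma follows since $\eta(-1)=1$.
\end{proof}

\begin{lemma}\label{no triangle}
The graph $G_{p,k}$ has no triangle.
\end{lemma}
\begin{proof}
Let $x$ and $y$ be adjacent, so that $u=\ip xy\in A$ and $y\ne\pm x$. By (\ref{disjoint}), $u-c(h)$ is a nonzero element of $\F_p$ for every $h\in H$. By (\ref{subfield}), both characters in Lemma \ref{circles} are equal to 1 for all $g,h\in H$. Thus $x$ and $y$ have no common neighbor.
\end{proof}

\begin{lemma}\label{codegree}
Any two distinct vertices of $G_{p,k}$ have at most $k^2+k$ common neighbors.
\end{lemma}
\begin{proof}
A common neighbor $z$ of $x$ and $-x$ would give $-c(g)=\ip zx=c(h)$ for some $g,h\in H$, contrary to (\ref{disjoint}).

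Now let $y\ne\pm x$, and let $\mu$ be the number of common neighbors of $x$ and $y$. Put $u=\ip xy$, and for $h\in H$ define
\[
f(h)=\eta(u-c(h))\in\{-1,0,1\}.
\]
Each pair in $A\times A$ is equal to $(-c(g),-c(h))$ for exactly four pairs $(g,h)$ with $g,h\in H\setminus\{1\}$. By Lemma \ref{circles},
\[
4\mu=\sum_{g,h\in H\setminus\{1\}}\big(1-f(gh)f(gh^{-1})\big)\le\sum_{g,h\in H}\big(1-f(gh)f(gh^{-1})\big),
\]
where the inequality holds because the added terms are nonnegative.

The map $(g,h)\mapsto(gh,gh^{-1})$ is an endomorphism of $H\times H$. A pair in its kernel satisfies $g=h$ and $g^2=1$. Since $|H|$ is odd, the kernel is trivial and the map is a bijection. Hence
\begin{equation}\label{square}
4\mu\le m^2-\Big(\sum_{h\in H}f(h)\Big)^2\le m^2=4k^2+4k+1.
\end{equation}
As $\mu$ is an integer, $\mu\le k^2+k$.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{fixed t}]
By Lemmas \ref{size}, \ref{no triangle}, and \ref{codegree}, adding isolated vertices to $G_{p,k}$ shows that
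\begin{equation}\label{basic bound}
\ex(n,\{C_3,K_{2,k^2+k+1}\})\ge\frac k2\,(p^6-p^2)
\end{equation}
for every prime $p\le n^{1/4}$ with $p\equiv1\pmod{2k+1}$. For fixed $k$, the Prime Number Theorem for arithmetic progressions provides such a prime with $p=(1-o(1))n^{1/4}$. This proves the first statement.

Given $t\ge2$, let $k$ be the largest integer with $k^2+k\le t$. Then $k\ge1$ and $t<(k+1)(k+2)<(k+\frac32)^2$, so
\begin{equation}\label{choice of k}
\sqrt t-\frac32<k<\sqrt t.
\end{equation}
This gives the lower bound in the second statement.

For the upper bound we recall the argument of \cite{kst}. If an $n$-vertex $K_{2,t+1}$-free graph has average degree $d$, then counting paths of length two and using convexity gives $d(d-1)\le t(n-1)$. Thus $d\le\sqrt{tn}+1$, and
\begin{equation}\label{kst bound}
\ex(n,K_{2,t+1})\le\frac{\sqrt t}{2}\,n^{3/2}+\frac n2
\end{equation}
for all $n$ and $t$.
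\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{section main}

When $t$ is small compared to $n$, we apply (\ref{basic bound}) directly. For larger $t$, we take $H$ to be the group of nonzero squares of $\F_p$ and pass to a random induced subgraph. Two standard tools are needed. The first is a consequence of the Siegel-Walfisz Theorem.

\begin{lemma}[{\cite[Chapter 22]{davenport}}]\label{primes}
For every $\delta>0$ there is an $x_0$ such that the following holds. If $x\ge x_0$, $m\le(\log x)^2$, and $\gcd(a,m)=1$, then $[x,(1+\delta)x]$ contains a prime congruent to $a$ modulo $m$.
\end{lemma}

\begin{lemma}[{\cite[Theorems 2.1 and 2.10]{jlr}}]\label{chernoff}
If $X$ is a hypergeometric random variable with $\mathbb EX\le M$, and $0<\delta\le1$, then
\[
\mathbb P\big(X\ge(1+\delta)M\big)\le e^{-\delta^2M/3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main theorem}]
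The upper bound is (\ref{kst bound}). For the lower bound, choose $0<\delta<1$ so that $(1-\delta)^2(1+\delta)^{-6}\ge1-\epsilon$. We take $t_0$ large in terms of $\delta$. Since $n\ge256t_0^2$, this makes $n$ large as well.

First suppose that $t\le(\log n)^2$. Let $k$ be the largest integer with $k^2+k\le t$. By (\ref{choice of k}), we have $k\ge(1-\delta)\sqrt t$ and $2k+1\le3\log n$. Lemma \ref{primes} gives a prime $p\equiv1\pmod{2k+1}$ with $n^{1/4}/(1+\delta)\le p\le n^{1/4}$. By (\ref{basic bound}),
\[
\ex(n,\{C_3,K_{2,t+1}\})\ge(1-\delta)\frac{kp^6}{2}\ge\frac{(1-\delta)^2}{(1+\delta)^6}\cdot\frac{\sqrt t}{2}\,n^{3/2},
\]
as required.

Now suppose that $(\log n)^2<t\le\sqrt n/16$. Put $P=\frac14\sqrt{n/t}$, and note that $P\ge n^{1/4}$. By Lemma \ref{primes}, there is a prime $p\equiv3\pmod4$ with
\[
(1+\delta)P\le p\le(1+\delta)^2P.
\]
In particular, $P+1\le p\le\sqrt n$. Let $k=(p-3)/4$. Then $2k+1=(p-1)/2$ divides $p-1$, so the graph $G=G_{p,k}$ is defined. Its number of vertices $N=p^4-p^2$ satisfies
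\[
n\le P^4\le p^2(p-1)^2\le N\le n^2.
\]
Choose an $n$-element subset $S$ of $V(G)$ uniformly at random.

By Lemma \ref{codegree}, two distinct vertices of $G$ have at most $k^2+k\le(p-1)^2/16$ common neighbors. The number of these that lie in $S$ is hypergeometric, with mean at most
\[
\frac nN\cdot\frac{(p-1)^2}{16}\le\frac{n}{16p^2}\le\frac{t}{1+\delta}.
\]
Apply Lemma \ref{chernoff} with $M=t/(1+\delta)\ge t/2$, and sum over all pairs of vertices of $G$. The probability that $G[S]$ contains $K_{2,t+1}$ is at most
\[
N^2e^{-\delta^2t/6}\le n^4e^{-\delta^2(\log n)^2/6}\le n^{-2}.
\]
On the other hand, Lemma \ref{size} shows that the expected number of edges of $G[S]$ is
\[
\binom n2\frac{k(p^2+1)}{N-1}\ge\binom n2\frac{p-3}{4p^2}\ge(1-\delta)\frac{n^2}{8p}\ge\frac{1-\delta}{(1+\delta)^2}\cdot\frac{\sqrt t}{2}\,n^{3/2}.
\]
The outcomes in which $G[S]$ contains $K_{2,t+1}$ contribute at most $\binom n2n^{-2}<1$ to this expectation. Hence there is a set $S$ for which $G[S]$ is $K_{2,t+1}$-free and has at least
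\[
\frac{1-\delta}{(1+\delta)^2}\cdot\frac{\sqrt t}{2}\,n^{3/2}-1\ge(1-\epsilon)\frac{\sqrt t}{2}\,n^{3/2}
\]
edges. By Lemma \ref{no triangle}, this graph has no triangle.
\end{proof}

\section{Proof of Theorem \ref{k33}}\label{section k33}

We construct a $K_{3,3}$-free graph in which the vertices of every triangle sum to zero, and then pass to a set of vertices where this cannot happen.

Let $p\ge5$ be a prime, and choose $D\in\F_p^*$ so that $-3D$ is a nonsquare in $\F_p$. Equip $\F_p^4$ with the form
\[
\ip xy=x_1y_1+x_2y_2+x_3y_3+Dx_4y_4.
\]
Let $\Gamma_p$ be the graph on $\{x\in\F_p^4:\ip xx=1\}$ in which $x$ and $y$ are adjacent when $\ip xy=-\frac12$. There are no loops because $p\ne3$.

\begin{lemma}\label{gamma}
The graph $\Gamma_p$ is $K_{3,3}$-free, and every triangle $xyz$ in $\Gamma_p$ satisfies $x+y+z=0$.
\end{lemma}
\begin{proof}
Adjacent vertices $x$ and $y$ have Gram determinant $\frac34$, so the plane $\{x,y\}^\perp$ has determinant $3D$ up to a square. By Lemma \ref{counts}(i),
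\begin{equation}\label{anisotropic}
\ip vx=\ip vy=\ip vv=0\quad\mbox{implies}\quad v=0.
\end{equation}
If $xyz$ is a triangle, then $v=x+y+z$ is orthogonal to each of $x$, $y$, and $z$, and hence to itself. By (\ref{anisotropic}), $v=0$.

Suppose that $X$ and $Y$ are the two sides of a $K_{3,3}$. We claim that one of them lies on an affine line. If the vectors in $X$ are linearly independent, then the points of $Y$ satisfy three independent linear equations in $\F_p^4$, so $Y$ lies on a line. Otherwise there is a nontrivial relation $\sum_{x\in X}\alpha_xx=0$. Taking the inner product with a vertex of $Y$ gives $\sum_{x\in X}\alpha_x=0$, so $X$ lies on a line. This proves the claim.

By symmetry, we may assume that $X\subseteq\{x+\lambda v:\lambda\in\F_p\}$, where $x\in X$ and $v\ne0$. The polynomial
\[
\ip{x+\lambda v}{x+\lambda v}-1=2\lambda\ip vx+\lambda^2\ip vv
\]
has three roots $\lambda$, so $\ip vx=\ip vv=0$. A vertex $y\in Y$ has the same inner product with all points of $X$, so $\ip vy=0$. This contradicts (\ref{anisotropic}).
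\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{k33}]
Let $J\subset\F_p$ be the set of residues of the integers strictly between $p/3$ and $2p/3$. A sum of three such integers is strictly between $p$ and $2p$, so $a+b+c\ne0$ for all $a,b,c\in J$. Also $\pm1\notin J$. Let $\Gamma'_p$ be the subgraph of $\Gamma_p$ induced by the vertices whose first coordinate is in $J$. By Lemma \ref{gamma}, $\Gamma_p'$ is $\{C_3,K_{3,3}\}$-free.

Write a vector as $(a,x')$, where $a\in\F_p$ and $x'\in\F_p^3$, and give $\F_p^3$ the form induced on the last three coordinates. For each $a\in J$, the equation $\ip{x'}{x'}=1-a^2$ has $p^2\pm p$ solutions by Lemma \ref{counts}(ii). Thus $\Gamma'_p$ has $(\frac13+o(1))p^3$ vertices.

Fix a vertex $(a,x')$ of $\Gamma'_p$ and an element $b\in J$. The vector $(b,y')$ is a neighbor of $(a,x')$ exactly when $\ip{x'}{y'}=-\frac12-ab$ and $\ip{y'}{y'}=1-b^2$. Equivalently,
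\[
y'=-\frac{\frac12+ab}{1-a^2}\,x'+w,\qquad\mbox{where }\ip w{x'}=0\mbox{ and }\ip ww=\frac{\frac34-a^2-ab-b^2}{1-a^2}.
\]
The last fraction vanishes for at most two values of $b$. For every other $b\in J$, Lemma \ref{counts}(i) gives at least $p-1$ choices for $w$ in the nondegenerate plane $(x')^\perp$. Hence $\Gamma'_p$ has minimum degree at least $(|J|-2)(p-1)$, and so it has at least $(\frac1{18}-o(1))p^5$ edges.

By the Prime Number Theorem, there is a prime $p=(1-o(1))(3n)^{1/3}$ for which $\Gamma'_p$ has at most $n$ vertices. After adding isolated vertices, we obtain
\[
\ex(n,\{C_3,K_{3,3}\})\ge\left(\frac{3^{5/3}}{18}-o(1)\right)n^{5/3}=\left(\frac{1}{2\cdot3^{1/3}}-o(1)\right)n^{5/3}.
\]
\end{proof}

\section{Concluding Remarks}\label{conclusion}

Inequality (\ref{square}) has a simple combinatorial meaning. If $f$ never vanishes on $H$, then the terms added in the proof of Lemma \ref{codegree} are all zero. In that case $x$ and $y$ have exactly $s(m-s)$ common neighbors, where $s=|\{h\in H:f(h)=1\}|$. This is the size of a cut in the complete graph on $H$, and adjacent vertices correspond to the empty cut. The largest cut has size $k^2+k$, while the average number of common neighbors tends to $k^2$ as $p\to\infty$. This difference accounts for the loss in Theorem \ref{fixed t} when $t=k^2+k$, and a positive answer to Problem \ref{fixed problem} would need a construction with no such loss.

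Tait and Timmons \cite{tt} proved that for fixed $r\ge3$ and $t$,
\[
\ex_{\chi\le r}(n,K_{2,t+1})\le\left(\sqrt{1-\frac1r}+o(1)\right)\frac{\sqrt t}{2}\,n^{3/2}.
\]
Thus a bound on the chromatic number costs a constant factor however large $t$ is. By (\ref{long cycles}), so does the exclusion of any odd cycle other than the triangle. Theorem \ref{fixed t} shows that the cost of excluding the triangle disappears as $t$ grows.

In a triangle-free graph, every copy of $K_{2,t+1}$ is induced. Theorems \ref{fixed t} and \ref{main theorem} therefore hold without change for the induced Tur\'{a}n number of Loh, Tait, Timmons, and Zhou \cite{lttz} in which one forbids a triangle and an induced $K_{2,t+1}$.

Finally, some upper bound on $t$ is needed in Theorem \ref{main theorem}. By Mantel's Theorem, the asymptotic formula fails when $t=\lfloor\alpha n\rfloor$ with $\alpha>\frac14$. We do not know whether it holds for $t=\lfloor n^\beta\rfloor$ with $\frac12<\beta<1$.

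\end{document}
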